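\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ConGolog}{\textsf{ConGolog}}
\newcommand{\anyseqhl}{\textsc{anyseqhl}}
\newcommand{\Poss}{\mathit{Poss}}
\newcommand{\Do}{\mathit{Do}}
\newcommand{\Trans}{\mathit{Trans}}
\newcommand{\Final}{\mathit{Final}}
\newcommand{\st}{\mathit{st}}
\newcommand{\Obs}{\mathit{Obs}}
\newcommand{\Pred}{\mathit{Pred}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Eff}{\mathit{Eff}}
\newcommand{\step}[1]{\xrightarrow{\,#1\,}}
\newcommand{\pfstart}{\par\smallskip\noindent\textbf{Proof:} }
\newcommand{\pfend}{\hfill$\square$\par\medskip}
\newcommand{\exend}{\hfill$\blacksquare$\par\medskip}

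\begin{document}
\begin{frontmatter}

\title{Characterizing Sound Abstractions of\\
Situation Calculus Action Theories: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Banihashemi, De Giacomo and
Lesp\'erance that characterizes when one basic action theory is a
\emph{sound abstraction} of another. To each situation, at either level, we
attach the \emph{state} of the high-level fluents. The theorem's conditions on
preconditions and effects then merge into one equation: the outcomes available
in a situation are those that the high-level axioms predict from its state.
This equation holds throughout a high-level model, and a bisimulation carries
it to the low level. Conversely, when it holds in the reachable low-level
situations, equality of states is already a bisimulation, so no relation has
to be built along action histories. The characterizations of \emph{complete
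abstraction} follow from the same argument.
\end{abstract}

\end{frontmatter}

\section{Introduction}

An agent can often be described at two levels of detail, and reasoning at the
coarser level is useful when its conclusions carry over to the finer one.
Banihashemi, De Giacomo and Lesp\'erance \cite{BDL17,BDL24} make this precise
in the situation calculus. A \emph{refinement mapping} translates the actions
and fluents of a high-level theory into programs and formulas of a low-level
one. The high-level theory is a \emph{sound abstraction} if each low-level
model is bisimilar, relative to the mapping, to some high-level model. Their
main theorem \cite[Theorem~10]{BDL24} replaces this condition on models by
three entailments, which concern the initial situation, action preconditions,
and action effects.\footnote{Result numbers and remarks about the proofs in
\cite{BDL24} refer to its arXiv version.}

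In this paper, we prove that theorem more simply, under the same hypotheses.
The idea is to compare situations by their \emph{states} rather than their
histories. Call a situation \emph{faithful} if the actions available in it,
together with the states they lead to, are those predicted from its state by
the high-level axioms. Two faithful situations with the same state offer the
same outcomes, and this is just what a bisimulation requires. It follows in a
few lines that two models are bisimilar exactly when their initial states
agree and all reachable low-level situations are faithful. The theorem is this
statement quantified over the low-level models.

The earlier arguments that we know of \cite{BDL24,CKL22} generate a relation
along executions, and check that agreement on fluents is preserved along the
way. We take agreement on fluents as the definition of the relation, a device
familiar from coalgebra \cite{Rutten00}. Section~\ref{sec:related} gives a
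detailed comparison.

We fix the setting in Section~\ref{sec:prelim}, and introduce faithful
situations in Section~\ref{sec:map}. Section~\ref{sec:bisim} characterizes
bisimilar models. From this we obtain the main theorem in
Section~\ref{sec:sound}, and its counterparts for complete abstraction in
Section~\ref{sec:complete}. Sections~\ref{sec:related}
and~\ref{sec:conclusion} discuss earlier work and conclude.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Basic Action Theories}
Our setting is that of \cite{BDL24}; see \cite{Reiter01} for background. The
objects are named by a countably infinite set $\N$ of standard names. There
are finitely many action types and finitely many relational fluents, all with
object parameters, and no other domain symbols. A \emph{basic action theory}
(BAT) $\D$ consists of:
\begin{itemize}
\item the foundational axioms $\Sigma$ for situations;
\item unique name and domain closure axioms for actions ($\D_{ca}$) and for
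objects ($\D_{coa}$);
\item a set $\D_{S_0}$ of first-order sentences uniform in $S_0$;
\item a precondition axiom
$\Poss(A(\vec x),s)\equiv\phi^{Poss}_A(\vec x)[s]$ for each action type $A$;
\item a successor state axiom
$F(\vec y,do(a,s))\equiv\phi^{ssa}_F(\vec y,a)[s]$ for each fluent $F$.
\end{itemize}
Here $\phi[s]$ is the formula, uniform in $s$, obtained by inserting $s$ into
the fluents of a situation-suppressed formula $\phi$. We also regard the
members of $\D_{S_0}$ as situation-suppressed sentences. Second-order axioms
have their standard semantics. In view of $\D_{coa}$ and $\D_{ca}$, we identify
objects with names and actions with ground action terms. We write elements of a
model directly inside formulas.

A \emph{state} for $\D$ assigns to each fluent a relation over $\N$, and so
gives a truth value to each situation-suppressed sentence. The \emph{initial
state} of a model is given by the extensions of its fluents at $S_0$.

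\paragraph{Programs}
\ConGolog\ programs \cite{DLL00} are built from actions and tests by sequence,
choice ($\delta_1\mid\delta_2$), choice of argument ($\pi x.\delta$), iteration
($\delta^*$) and interleaving. We write $\C$ for the axioms of their transition
semantics, in the version used in \cite{BDL24}. The formula
$\Do(\delta,s,s')$ says that some complete execution of $\delta$ leads from $s$
to $s'$.

We need two standard facts, neither of which concerns abstraction. The first
comes from the construction behind the relative satisfiability theorem
\cite{PR99}. Both are verified in \ref{app:facts}.

\begin{fact}\label{fact:init}
The theories $\D_{S_0}\cup\D_{ca}\cup\D_{coa}$, $\D$, and $\D\cup\C$ have
models with exactly the same initial states, namely the states that satisfy
$\D_{S_0}$.
\end{fact}

\begin{fact}\label{fact:do}
In any model of $\D\cup\C$, the relation $\Do$ interprets $\mid$ as union,
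$\pi x$ as union over the values of $x$, and $^*$ as reflexive transitive
closure.
\end{fact}

\section{Refinement Mappings and Faithful Situations}\label{sec:map}

Fix a high-level BAT $\D^h$, with action types $\A^h$ and fluents $\F^h$, and a
low-level BAT $\D^l$ over the same names. Throughout, $M_h$ is a model of
$\D^h$, $M_l$ is a model of $\D^l\cup\C$, and $\alpha$ is a ground high-level
action. A \emph{refinement mapping} $m$ gives a low-level program
$m(A(\vec x))$ for each $A\in\A^h$, and a low-level situation-suppressed formula
$m(F(\vec y))$ for each $F\in\F^h$, with only the displayed variables
free.\footnote{In \cite{BDL24} the programs must also be situation-determined.
Our proof does not use this.} The translation $m(\phi)$ of a high-level formula
replaces each fluent atom by its image, avoiding capture of variables.

Formulas to be translated must not mention high-level actions, and $\D^h_{ca}$
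lets us arrange this. An existential action quantifier becomes a finite
disjunction over action types, and an equation between actions becomes either
false or an equation between their arguments. We assume that this has been done
in $\D^h_{S_0}$, in each $\phi^{Poss}_A$, and in each instance
$\phi^{ssa}_F(\vec y,A(\vec x))$. We denote the last of these by
$\phi^{ssa}_{F,A}(\vec y,\vec x)$.

\paragraph{States and Steps}
We describe both levels in the same terms. Each situation $s$ has a high-level
state $\st(s)$ and has steps $s\step{\alpha}s'$, defined as follows:
\begin{center}
\begin{tabular}{l|l|l}
 & in $M_h$ & in $M_l$\\ \hline
$\st(s)\models F(\vec k)$ iff & $F(\vec k,s)$ & $m(F(\vec k))[s]$\\
$s\step{\alpha}s'$ iff & $\Poss(\alpha,s)\land s'=do(\alpha,s)$ &
$\Do(m(\alpha),s,s')$
\end{tabular}
\end{center}
The first row extends to every high-level situation-suppressed sentence $\phi$:
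\begin{equation}\label{eq:subst}
\begin{array}{lll}
\st(s_h)\models\phi & \text{iff} & M_h\models\phi[s_h],\\
\st(s_l)\models\phi & \text{iff} & M_l\models m(\phi)[s_l].
\end{array}
\end{equation}
This is a structural induction: names denote themselves, $m$ commutes with
connectives and quantifiers, and all quantifiers of $\phi$ range over $\N$.

The \emph{reachable} situations of $M_l$ form the least set that contains $S_0$
and is closed under steps. By Fact~\ref{fact:do}, they are the situations $s$
that satisfy $\Do(\anyseqhl,S_0,s)$, where
\[
\anyseqhl\doteq\big(\,|_{A\in\A^h}\ \pi\vec x.\,m(A(\vec x))\,\big)^*.
\]

\paragraph{Faithful Situations}
Given a high-level state $w$ and an action $\alpha=A(\vec n)$, write
$\phi^{Poss}_\alpha$ for $\phi^{Poss}_A(\vec n)$. Let $\alpha(w)$ be the state
in which $F(\vec k)$ holds iff $w\models\phi^{ssa}_{F,A}(\vec k,\vec n)$. The
\emph{observed} outcomes of a situation and the \emph{predicted} outcomes of a
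state are
\[
\Obs(s)=\{\langle\alpha,\st(s')\rangle : s\step{\alpha}s'\},
\qquad
\Pred(w)=\{\langle\alpha,\alpha(w)\rangle : w\models\phi^{Poss}_\alpha\}.
\]
We call a situation $s$, of either model, \emph{faithful} if
\[
\Obs(s)=\Pred(\st(s)).
\]
This equation combines the two low-level formulas that appear in the main
theorem:
\begin{align*}
\Pre(s)\doteq{}&\bigwedge_{A\in\A^h}\forall\vec x.\,
 \big(m(\phi^{Poss}_A(\vec x))[s]\equiv
 \exists s'.\,\Do(m(A(\vec x)),s,s')\big),\\
\Eff(s)\doteq{}&\bigwedge_{A\in\A^h}\forall\vec x,s'.\,
 \Big(\Do(m(A(\vec x)),s,s')\supset{}\\
&\qquad\bigwedge_{F\in\F^h}\forall\vec y.\,
 \big(m(\phi^{ssa}_{F,A}(\vec y,\vec x))[s]\equiv m(F(\vec y))[s']\big)\Big).
\end{align*}

\begin{lem}\label{lem:faithful}
Every situation of $M_h$ is faithful. A situation $s$ of $M_l$ is faithful if
and only if $M_l\models\Pre(s)\land\Eff(s)$.\footnote{The proofs for
Sections~\ref{sec:map}--\ref{sec:complete} are collected in \ref{app:proofs}.}
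\end{lem}

\noindent\textbf{Example.}
At the high level, a job can be done once:
\[
\begin{array}{l}
\Poss(\mathit{work},s)\equiv\neg\mathit{Done}(s),\qquad
\neg\mathit{Done}(S_0),\\
\mathit{Done}(do(a,s))\equiv a=\mathit{work}\lor\mathit{Done}(s).
\end{array}
\]
At the low level, the actions $\mathit{start}$ and $\mathit{finish}$ make the
initially false fluents $\mathit{Started}$ and $\mathit{Finished}$ true,
respectively, and have no other effects. Their preconditions are
$\neg\mathit{Started}$ and $\mathit{Started}\land\neg\mathit{Finished}$. Let
$m(\mathit{work})=\mathit{start};\mathit{finish}$ and
$m(\mathit{Done})=\mathit{Finished}$.

Let $w_0$ and $w_1$ be the states in which $\mathit{Done}$ is false and true.
Then $\Pred(w_0)=\{\langle\mathit{work},w_1\rangle\}$ and
$\Pred(w_1)=\emptyset$. The reachable situations are $S_0$ and
$do(\mathit{finish},do(\mathit{start},S_0))$, and both are faithful. The
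intermediate situation $do(\mathit{start},S_0)$ has state $w_0$ but no steps,
so it is not faithful.
\exend

\section{$m$-Bisimulation}\label{sec:bisim}

In our notation, the definition of \cite{BDL24} reads as follows. A relation
$B$ between the situations of $M_h$ and those of $M_l$ is an
\emph{$m$-bisimulation} if, for all $\langle s_h,s_l\rangle\in B$ and all
$\alpha$:
\begin{enumerate}
\item $\st(s_h)=\st(s_l)$ (the two situations are \emph{$m$-isomorphic});
\item if $s_h\step{\alpha}s_h'$, then $s_l\step{\alpha}s_l'$ for some $s_l'$
with $\langle s_h',s_l'\rangle\in B$;
\item if $s_l\step{\alpha}s_l'$, then $s_h\step{\alpha}s_h'$ for some $s_h'$
with $\langle s_h',s_l'\rangle\in B$.
\end{enumerate}
We write $M_h\sim_m M_l$ if some $m$-bisimulation contains
$\langle S_0^{M_h},S_0^{M_l}\rangle$.

The next result is the core of the proof. In one direction, a bisimulation
passes faithfulness from $M_h$ to $M_l$. In the other, we relate each reachable
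situation of $M_l$ to \emph{all} situations of $M_h$ with the same state,
whatever their histories.

\begin{thm}\label{thm:bisim}
$M_h\sim_m M_l$ if and only if $\st(S_0^{M_h})=\st(S_0^{M_l})$ and every
reachable situation of $M_l$ is faithful.
\end{thm}

\section{Sound Abstraction}\label{sec:sound}

The theory $\D^h$ is a \emph{sound abstraction} of $\D^l$ relative to $m$ when
each model $M_l$ of $\D^l\cup\C$ satisfies $M_h\sim_m M_l$ for some model $M_h$
of $\D^h$. Theorem~\ref{thm:bisim} asks nothing of $M_h$ except that it start
in the right state, and Fact~\ref{fact:init} says when such a model exists.
Together they give the main theorem.

\begin{thm}[{\cite[Theorem~10]{BDL24}}]\label{thm:sound}
Relative to $m$, $\D^h$ is a sound abstraction of $\D^l$ exactly when the
following three conditions hold:
\begin{description}
\item[(a)] $\D^l_{S_0}\cup\D^l_{ca}\cup\D^l_{coa}\models m(\phi)[S_0]$ for
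every $\phi\in\D^h_{S_0}$;
\item[(b)] $\D^l\cup\C\models\forall s.\,\Do(\anyseqhl,S_0,s)\supset\Pre(s)$;
\item[(c)] $\D^l\cup\C\models\forall s.\,\Do(\anyseqhl,S_0,s)\supset\Eff(s)$.
\end{description}
\end{thm}

\noindent\textbf{Example Cont.}
The low-level theory entails $\neg\mathit{Finished}(S_0)$ through an initial
axiom, which gives (a). Its two reachable situations are faithful, which gives
(b) and (c). So the abstraction is sound.
\exend

\section{Complete Abstraction}\label{sec:complete}

Dually, $\D^h$ is a \emph{complete abstraction} of $\D^l$ relative to $m$ when
each model $M_h$ of $\D^h$ satisfies $M_h\sim_m M_l$ for some model $M_l$ of
$\D^l\cup\C$. Since Theorem~\ref{thm:bisim} concerns a single pair of models,
it also yields the two characterizations of this notion.

\begin{corollary}[{\cite[Theorems~15 and~14]{BDL24}}]\label{cor:complete}
Relative to $m$:
\begin{enumerate}
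\item $\D^h$ is a complete abstraction of $\D^l$ iff each model of $\D^h$ has
the same value of $\st(S_0)$ as some model of $\D^l\cup\C$ that satisfies the
sentences in (b) and (c).
\item A sound abstraction $\D^h$ of $\D^l$ is complete iff each model of
$\D^h_{S_0}\cup\D^h_{ca}\cup\D^h_{coa}$ has the same value of $\st(S_0)$ as
some model of $\D^l_{S_0}\cup\D^l_{ca}\cup\D^l_{coa}$.
\end{enumerate}
\end{corollary}

\section{Related Work}\label{sec:related}

The framework, Theorem~\ref{thm:sound} and Corollary~\ref{cor:complete} are due
to Banihashemi, De Giacomo and Lesp\'erance \cite{BDL17,BDL24}. Their proof
first transfers formulas between $m$-isomorphic situations (Lemma~1 of
\cite{BDL24}, our~(\ref{eq:subst})), and then transfers executability and
formulas along action sequences (Lemma~2 and Theorem~3). Necessity of (b) and
(c) follows by contradiction, with two cases for each (Lemma~20). For
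sufficiency, they define a high-level structure from the low-level executions
and check its axioms. They then relate situations that come from the same
high-level action sequence, and show by induction on its length that this is a
bisimulation (Lemma~21). Our Theorem~\ref{thm:bisim} has the content of their
Lemmas~20 and~21, but its proof needs no results about action sequences and no
case analysis. Its sufficiency direction involves no induction.

Working with states also avoids a defect in that construction. Clause (iv) in
the proof of \cite[Theorem~10]{BDL24} makes a fluent true after a sequence only
if the sequence has an executable refinement. In our example it therefore makes
$\mathit{Done}$ false after $\mathit{work},\mathit{work}$, contrary to the
successor state axiom. The theorem itself is unaffected.

Cui, Kuang and Liu \cite{CKL22} prove a related characterization for
generalized planning, based on simulations. They already obtain the high-level
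model by fixing its initial state and letting the axioms determine the rest.
They also argue for necessity by finding a partner for each reachable
situation. We share both steps. However, they treat preconditions and effects
separately, and they generate their simulation step by step from the initial
pair. Here one equation covers both conditions, and the relation is written
down outright. Fang et al.\ \cite{Fang24} adapt the characterization to
high-level theories over linear integer arithmetic.

The other ingredients also have precedents. On low-level situations, $\st$ is a
mapping of models in the style of Nayak and Levy \cite{NL95}. The state
$\alpha(w)$ is the progression \cite{LR97} of a completely specified state, and
BATs are viewed as transition systems over states in \cite{DLP16}. Luo et al.\
\cite{Luo20} use a Markovian restriction, under which the behavior of
refinements depends only on the current high-level fluents, to construct
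abstractions by forgetting. Faithfulness says in addition that this dependence
is the one given by $\D^h$. Finally, in coalgebraic terms, faithfulness makes
$\st$ a homomorphism into the transition system defined by $\Pred$. Our
relation is the pullback of two such homomorphisms, and it is well known that
such a pullback is a bisimulation \cite{Rutten00}. We verify this directly. Our
contribution is to recognize (b) and (c) as the homomorphism equation, and to
derive both directions of the theorem from it.

\section{Conclusion}\label{sec:conclusion}

We have reduced the characterizations of sound and complete abstraction to the
equation $\Obs(s)=\Pred(\st(s))$ and a comparison of initial states. The proof
of Theorem~\ref{thm:bisim} uses nothing about $\Pred$ except that it is a
function of the state and that all high-level situations are faithful to it. It
would be interesting to see how far the same approach simplifies the variants
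of the framework that involve sensing or probabilities.

\appendix

\section{Proofs}\label{app:proofs}

\subsection{Faithful Situations}

\noindent\textbf{Lemma~\ref{lem:faithful}}
Every situation of $M_h$ is faithful. A situation $s$ of $M_l$ is faithful iff
$M_l\models\Pre(s)\land\Eff(s)$.

\pfstart
Comparing first components and then second components, we see that
$\Obs(s)=\Pred(\st(s))$ holds iff, for every $\alpha$:
\begin{description}
\item[(P)] $s$ has an $\alpha$-step iff $\st(s)\models\phi^{Poss}_\alpha$;
\item[(E)] $s\step{\alpha}s'$ implies $\st(s')=\alpha(\st(s))$.
\end{description}
Now apply (\ref{eq:subst}). In $M_h$, (P) is the precondition axiom for
$\alpha$, and (E) follows from the successor state axioms. In $M_l$, (P) for
all $\alpha$ is $\Pre(s)$, and (E) for all $\alpha$ is $\Eff(s)$.
\pfend

\subsection{$m$-Bisimulation}

\noindent\textbf{Theorem~\ref{thm:bisim}}
$M_h\sim_m M_l$ iff $\st(S_0^{M_h})=\st(S_0^{M_l})$ and every reachable
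situation of $M_l$ is faithful.

\pfstart
($\Rightarrow$) Let $B$ be an $m$-bisimulation that contains the initial pair.
The initial states agree by clause~1. The low-level situations that occur in
$B$ include $S_0$, and are closed under steps by clause~3. Hence each reachable
$s_l$ has a partner $s_h$ in $B$. Clauses~2 and~3, with clause~1 applied to the
successors, give $\Obs(s_l)=\Obs(s_h)$. As $s_h$ is faithful,
\[
\Obs(s_l)=\Obs(s_h)=\Pred(\st(s_h))=\Pred(\st(s_l)).
\]

($\Leftarrow$) Let
\[
B=\{\langle s_h,s_l\rangle : s_l\text{ is reachable and }\st(s_h)=\st(s_l)\}.
\]
This contains the initial pair and satisfies clause~1. If
$\langle s_h,s_l\rangle\in B$, then both situations are faithful, so
\[
\Obs(s_h)=\Pred(\st(s_h))=\Pred(\st(s_l))=\Obs(s_l).
\]
Thus any step from either situation is matched by a step from the other with
the same action and the same resulting state. The low-level successor is
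reachable, so the two successors form a pair in $B$. This proves clauses~2
and~3.
\pfend

\subsection{Sound Abstraction}

\noindent\textbf{Theorem~\ref{thm:sound}}
Relative to $m$, $\D^h$ is a sound abstraction of $\D^l$ iff (a), (b) and (c)
hold.

\pfstart
Fix a model $M_l$ of $\D^l\cup\C$. By Theorem~\ref{thm:bisim} and
Fact~\ref{fact:init}, it is $m$-bisimilar to some model of $\D^h$ iff
$\st(S_0^{M_l})\models\D^h_{S_0}$ and all its reachable situations are
faithful. By (\ref{eq:subst}), the first condition says that
$M_l\models m(\phi)[S_0]$ for all $\phi\in\D^h_{S_0}$. By
Lemma~\ref{lem:faithful}, the second says that $M_l$ satisfies the sentences in
(b) and (c).

Quantifying over $M_l$ gives the theorem, except that the premises in (a) are
$\D^l\cup\C$. But the truth of $m(\phi)[S_0]$ depends only on the low-level
initial state. So by Fact~\ref{fact:init} we may replace these premises by
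$\D^l_{S_0}\cup\D^l_{ca}\cup\D^l_{coa}$.
\pfend

\subsection{Complete Abstraction}

\noindent\textbf{Corollary~\ref{cor:complete}}
\pfstart
For (1), substitute Theorem~\ref{thm:bisim} and Lemma~\ref{lem:faithful} into
the definition of complete abstraction. For (2), soundness implies that every
model of $\D^l\cup\C$ satisfies the sentences in (b) and (c), so that
requirement can be dropped from (1). What remains depends only on the initial
states of the two models, and Fact~\ref{fact:init} applies at both levels.
\pfend

\section{Details on the Two Standard Facts}\label{app:facts}

\noindent\textbf{Fact~\ref{fact:init}}
\pfstart
All three theories contain $\D_{S_0}$ and are contained in $\D\cup\C$. So it
suffices to extend a state $w\models\D_{S_0}$ to a model of $\D\cup\C$. Take
names as objects, ground action terms as actions, and finite action sequences
as situations. Let $S_0$ be the empty sequence, let $do$ append an action, and
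let $\sqsubset$ be the proper prefix relation. This satisfies
$\Sigma\cup\D_{ca}\cup\D_{coa}$.

Interpret the fluents at $S_0$ by $w$. Define them at $do(a,s)$ by the
successor state axioms, recursively, and define $\Poss$ by the precondition
axioms. These are proper definitions, since each right-hand side depends only
on the fluents at $s$. Finally, $\C$ only defines new symbols: it encodes
programs as terms \cite{DLL00}, and specifies termination ($\Final$) and single
transitions ($\Trans$) by recursion on programs. We interpret these symbols
accordingly.
\pfend

\noindent\textbf{Fact~\ref{fact:do}}
\pfstart
By definition, $\Do(\delta,s,s')$ holds iff finitely many transitions lead from
$\langle\delta,s\rangle$ to a final configuration with situation $s'$. The
axioms for $\Trans$ and $\Final$ on $\delta_1\mid\delta_2$ are the disjunctions
of the corresponding formulas for $\delta_1$ and $\delta_2$. Those for
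$\pi x.\delta$ quantify the formulas for $\delta$ existentially over $x$. This
gives the first two claims, whether or not the execution makes a transition.

The program $\delta^*$ is always final, and moves to $\gamma;\delta^*$ exactly
when $\delta$ moves to $\gamma$. The program $\gamma;\delta^*$ is final iff
$\gamma$ is. It moves either by advancing $\gamma$ or, when $\gamma$ is final,
by a move of $\delta^*$. Hence the complete executions of $\delta^*$ are the
concatenations of zero or more nonempty complete executions of $\delta$. Empty
executions leave the situation unchanged, so the third claim follows.
\pfend

\end{document}
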